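\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\p{\partial}
\def\o{\omega}
\def\vp{\varphi}
\def\n{\nabla}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\Ent{{\rm Ent}}
\def\CP{{\mathbb{CP}}}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{On the lower bound of the energy functionals $E_0$ and $E_1$\\
---the optimal energy threshold for stability of the K\"ahler Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $M$ be a Fano manifold of dimension $n\ge 2$. All K\"ahler metrics below lie in $2\pi c_1(M)$. X.~X.~Chen \cite{Chen} proved a stability theorem for the K\"ahler Ricci flow near the infimum of the energy $E_1$ of \cite{CT}. He assumes $Ric>-1+\delta$, $|Rm|<\Lambda$, that $E_1$ is within $\epsilon(\delta,\Lambda)$ of its infimum, and that
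\begin{equation}\label{chern}
n\,c_1(M)^n=2(n+1)\,c_2(M)\,c_1(M)^{n-2}.
\end{equation}
The flow then converges exponentially to a K\"ahler Einstein metric. He gives a threshold $\epsilon$ of order $\delta\Lambda^{-2n}$ and points out that it is not optimal. He also suggests that an $L^p$ bound on the curvature should be enough.

Much has been learned since. When $E_1$ is bounded below, (\ref{chern}) holds only for $\CP^n$ (see \cite{GKP}). Chen, Li and Wang \cite{CLW} replaced (\ref{chern}) by pre-stability of the complex structure, and asked for a small energy lemma free of the Ricci and bisectional curvature assumptions. Versions with small Calabi energy, under pre-stability or an eigenvalue gap, are due to Chen and Li \cite{CL} and Z.~L.~Zhang \cite{Zhang}. Sun and Wang \cite{SW} proved convergence up to diffeomorphisms near any K\"ahler Einstein metric. Together with a compactness argument, this yields a threshold with no control on its dependence on $\Lambda$. In general the flow has a limit which may be singular \cite{CW,CSW}. When the energy is bounded below and the limit is smooth, Lam \cite{Lam} has recently found the complete asymptotics. To our knowledge, none of this work determines how much energy the flow must spend in order to increase its curvature.

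We answer that question here. We work with the K-energy $E_0$, assumed bounded below throughout, and put
\[
\cE(\o)=E_0(\o)-\inf E_0,\qquad K(\o)=\max_M|Rm(\o)|.
\]
The flow starting from $\o_0$ is denoted by $\o_t$.

\begin{theo}\label{main}
For $0<\delta\le1$ there is $\epsilon(n,\delta)>0$ with the following property. Suppose that
\begin{equation}\label{hyp}
|Rm(\o_0)|\le\Lambda,\qquad \cE(\o_0)\le\epsilon(n,\delta)\,\Lambda^{-n}.
\end{equation}
Then:
\begin{enumerate}
\item[(a)] $|Rm(\o_t)|\le(1+\delta)\Lambda$ for all $t\ge0$.
\item[(b)] Up to diffeomorphisms, the flow converges to a smooth K\"ahler Einstein manifold $M_\infty$.
\item[(c)] If $\dim{\rm Aut}(M_\infty)=\dim{\rm Aut}(M)$, then $\o_t$ converges exponentially to a K\"ahler Einstein metric on $M$. This is the case if $M$ is pre-stable, or if (\ref{chern}) holds.
\end{enumerate}
\end{theo}

\begin{rem}
By Lemma \ref{inf} below, $2\cE(\o)\le E_1(\o)-\inf E_1$, and the infimum of $E_1$ is unchanged if one restricts to $Ric\ge-1$. So $E_1(\o_0)\le\inf E_1+\epsilon\Lambda^{-n}$ is enough, and Theorem \ref{main} contains the main theorem of \cite{Chen} and Theorem 1.1 of \cite{CLW}. The new point is (a), which needs no assumption on the Ricci curvature, the volume of balls, the Chern numbers or the complex structure. Parts (b) and (c) follow from (a) and known results. The complex structure can really jump in (b); see \cite{SW,Lam}.
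\end{rem}

The pointwise curvature bound can be replaced by an integral one. Let $\mu$ denote the volume measure, normalized to have mass one.

\begin{theo}\label{Lp}
For $p>n$ there are $\epsilon,C>0$, depending only on $n$ and $p$, such that if
\[
\int_M|Rm(\o_0)|^p\,d\mu\le\Lambda^{p-n},\qquad \cE(\o_0)\le\epsilon\Lambda^{-n},
\]
then $K(\o_t)\le C\Lambda\,(1+(\Lambda t)^{-n/p})$ for all $t>0$, and (b) and (c) hold.
\end{theo}

Both the power $\Lambda^{-n}$ and the range $p>n$ are optimal in every dimension.

\begin{theo}\label{sharp}
For every $N\ge2$ there is $A=A(n,N)$ such that, for all large $\Lambda$, there is a metric $\o_0$ on $\CP^n$ with
\[
K(\o_0)\le\Lambda,\qquad \cE(\o_0)\le A\Lambda^{-n},\qquad E_1(\o_0)-\inf E_1\le A\Lambda^{1-n},
\]
and $\int|Rm|^pd\mu\le C(n,p)(1+\Lambda^{p-n})$ for all $p\ge1$, whose flow satisfies $K(\o_t)>N\Lambda$ at some time $t\in[c(n)/\Lambda,1]$.
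\end{theo}

Thus (a) fails for any threshold of larger order than $\Lambda^{-n}$, even with $1+\delta$ replaced by a large constant. For $p\le n$, an $L^p$ curvature bound and arbitrarily small energy do not give $K(\o_t)\le C(1+1/t)$. If smallness is measured by $E_1$ instead of $E_0$, our results only place the best exponent in $[n-1,n]$.

The proof rests on two statements which assume nothing about the curvature of the initial metrics. The first is a small energy lemma. Let $u$ be the Ricci potential, and write $\bar t=\min(t,1)$.

\begin{theo}\label{small}
There is $C=C(n)$ such that, whenever $t>0$ and $\bar t\ge C\cE(\o_0)^{1/n}$, the metric $\o_t$ satisfies
\[
\mu(B(x,r))\ge C^{-1}r^{2n}\quad(x\in M,\ r\le1),\qquad
\bar t^{\,1/2}|\n u|+\bar t\,|R-n|\le C\big(\cE(\o_0)\,\bar t^{\,-n}\big)^{1/2},
\]
as well as the logarithmic Sobolev inequality (\ref{LS}).
\end{theo}

The second says that any two flows of small energy have almost the same maximal curvature after a fixed time.

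\begin{theo}\label{compare}
There are $c,C>0$, depending only on $n$, such that if $\cE(\o_0),\cE(\o_0')\le\eta$, $K(\o_4)\le\Lambda$ and $\eta\Lambda^n\le c$, then
\[
K(\o'_4)\le\big(1+C(\eta\Lambda^n)^{1/(2n+3)}\big)\Lambda .
\]
\end{theo}

Taking for $\o_0'$ an arbitrarily late time slice of the first flow, we control the curvature for all time without ever integrating over a long time interval. No \L ojasiewicz inequality or eigenvalue gap is used for (a). To prove Theorem \ref{compare}, we join the two metrics by one of Chen's approximate geodesics \cite{Chen00} and let the whole path flow. Berman's heat equation for the geodesic curvature \cite{Berman}, a parabolic form of Schumacher's equation \cite{Sch}, then produces a convex function on the path with oscillation $O(\eta)$. Its second derivative controls the first and second derivatives of a suitable curvature integral.

\section{Basic K\"ahler geometry}

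\subsection{Notation}

Let $\cP$ be the space of smooth weights $\vp$ of positively curved metrics on $K_M^{-1}$. Thus $e^{-\vp}$ is a volume form and $\o=\ddb\vp$ is a K\"ahler form. We use the Riemannian metric $g=2\o(\cdot,J\cdot)$, with Ricci tensor $Rc$. With this choice,
\[
\Delta f=g^{i\bar j}f_{i\bar j},\qquad |\n f|^2=g^{i\bar j}f_if_{\bar j},\qquad \cL_{\n f}\,\o=\ddb f .
\]
Put $V=\int\o^n$ and
\[
\mu=\frac{\o^n}{V},\qquad L=-\log\int_Me^{-\vp},\qquad \nu=e^{L-\vp},\qquad u=\log\frac{\mu}{\nu}.
\]
Then $\ddb u=\o-Ric(\o)$ and $\Delta u=n-R$. Since $R$ has mean $n$ and $|R|\le2n|Rm|$, we always have $K\ge\int|Rm|\,d\mu\ge1/2$. We shall use Futaki's Poincar\'e inequality \cite{Futaki}
\begin{equation}\label{poinc}
\int f^2d\nu-\Big(\int f\,d\nu\Big)^2\le\int|\n f|^2d\nu .
\end{equation}
Unless stated otherwise, $C$ denotes a constant depending only on $n$ and on the number of derivatives involved.

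\subsection{The energy functionals}

Let $W$ be the Monge-Amp\`ere energy, defined by $\delta W=\int\delta\vp\,d\mu$. Note that $\delta L=\int\delta\vp\,d\nu$. Put $H=\int u\,d\mu\ge0$. Up to additive constants, the Ding functional, the K-energy and $E_1$ are
\[
D=L-W,\qquad E_0=D+H,\qquad E_1=2E_0+\frac1n\int|\n u|^2d\mu .
\]
The last formula is due to Pali \cite{Pali}. The next lemma is known \cite{SoWe,CLW,Li}.

\begin{lem}\label{inf}
$2\inf D=2\inf E_0=\inf E_1=\inf_{Ric>0}E_1$.
\end{lem}
\begin{proof}
Given $\vp$, Yau's theorem gives $\psi$ with $\mu_\psi=\nu_\vp$. Then $Ric(\o_\psi)=\o_\vp>0$ and $u_\psi=\psi-\vp+{\rm const}$. Let $f=\vp-\psi$ and $\psi_s=\psi+sf$. Since $\o_{\psi_s}\ge(1-s)\o_\psi$,
\begin{align*}
D(\vp)-E_0(\psi)&=W(\psi)-W(\vp)+\int f\,d\mu_\psi\\
&=\int_0^1(1-s)\int|\n f|^2_{\psi_s}d\mu_{\psi_s}\,ds\ \ge\ \frac1{n+1}\int|\n u_\psi|_\psi^2\,d\mu_\psi .
\end{align*}
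Hence $2E_0(\psi)\le E_1(\psi)\le2D(\vp)\le2E_0(\vp)$.
\end{proof}

We fix the additive constant in $W$ so that these infima vanish. Then $\cE=E_0\ge D\ge0$.

\subsection{The K\"ahler Ricci flow}

We write the flow as
\begin{equation}\label{flow}
\p_t\vp=\log\frac{\mu}{e^{-\vp}}=u+L .
\end{equation}
It exists for all time \cite{Cao}, and $\p_t\o=\ddb u$, $\p_tg=g-2Rc$, $\p_t\mu=(\Delta u)\mu$. Jensen's inequality gives $\int u\,d\nu\le0$, so
\begin{equation}\label{mono}
\dot L\le L,\qquad \dot W=H+L\ge W,\qquad \dot D\le-H,\qquad \dot E_0=-\int|\n u|^2d\mu .
\end{equation}
Let $\Box=\p_t-\Delta$. Then $\Box u-u$ depends only on $t$, and
\begin{equation}\label{evol}
\Box|\n u|^2=|\n u|^2-|u_{ij}|^2-|u_{i\bar j}|^2,\qquad \Box\Delta u=\Delta u-|u_{i\bar j}|^2 .
\end{equation}
The maximum principle gives $R\ge-n/t$, that is, $\Delta u\le n+n/t$. We set
\[
b(t)=\max_M|\n u(t)|,\qquad K(t)=K(\o_t).
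\]
Let $P_{s,t}$ be the solution operator of $\Box w=0$ from time $s$ to time $t$. By Bochner's formula, $|\n P_{s,t}w|\le P_{s,t}|\n w|$.

From Perelman's estimates \cite{ST} we need only the following qualitative fact. Along each fixed flow, ${\rm osc}\,u$ is bounded and $\mu(B(x,1))$ is bounded away from zero. The bounds depend on $\o_0$ and will not enter our constants.

Given a scale $r$, we write
\[
|S|_{(k)}=\sum_{j\le k}r^j|\n^jS|,\qquad \|S\|_{(k)}=\big\||S|_{(k)}\big\|_{L^2(\mu)}
\]
for a tensor $S$. The following are the usual Bernstein-Shi estimates \cite{Shi}, their integrated form, and the local Sobolev embedding.

\begin{lem}\label{std}
Suppose $r\le1$ and $|Rm|\le r^{-2}$ on $I=[t-r^2,t]$. Then at time $t$:
\begin{enumerate}
\item[(i)] $|Rm|_{(k)}\le Cr^{-2}$ and $|\n u|_{(k)}\le C\sup_Ib$. Since $\p_t\o=\ddb u$, it follows that $|K'|\le Cr^{-3}\sup_Ib$ wherever $K$ is differentiable.
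\item[(ii)] If $\Box S=Rm*S+S+Z$, then $\|S\|_{(k)}\le C\sup_I(\|S\|_{(0)}+r^2\|Z\|_{(k)})$.
\item[(iii)] If $\mu(B(x,r))\ge\kappa r^{2n}$, then $|S|_{(k)}(x)\le C\kappa^{-1/2}r^{-n}\|S\|_{(k+n+1)}$.
\end{enumerate}
\end{lem}

\section{Proof of Theorem \ref{main}}

\subsection{Estimates of the Sobolev constant and the Ricci potential}

In this subsection and the next, $\cE=\cE(\o_0)$. We show that noncollapsing makes $b$ small, and that smallness of $b$ gives noncollapsing. A continuity argument starting from $t=\infty$ then gives both.

\begin{lem}\label{grad}
For all $x$ and $t>0$, we have at time $t$
\[
|\n u|^2(x)\,\mu\big(B(x,\bar t^{\,1/2})\big)\le C\,\bar t^{\,-1}\big(E_0(\o_{t-\bar t/2})-E_0(\o_t)\big).
\]
In particular, $b(t)\to0$ as $t\to\infty$.
\end{lem}
\begin{proof}
We use F.-Y.~Wang's Harnack argument \cite{FW}. Let $h>0$ and $w_\sigma=P_{s,\sigma}h$. Let $\gamma:[s,t]\to M$ be a minimal $g(t)$-geodesic from $y$ to $x$, of speed $a$. The function $\Phi(\sigma)=P_{\sigma,t}(w_\sigma^2)(\gamma(\sigma))$ satisfies
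\[
\Phi'\le P_{\sigma,t}\big(-2|\n w_\sigma|^2+2a\,w_\sigma|\n w_\sigma|\big)\le\frac{a^2}2\,\Phi .
\]
Hence $(P_{s,t}h)^2(x)\le P_{s,t}(h^2)(y)\,e^{d_t(x,y)^2/2(t-s)}$, and this extends to continuous $h\ge0$.

Take $s\in[t-\bar t/2,\,t-\bar t/4]$ and $h=|\n u(s)|$. Then $|\n u(t)|\le e^{t-s}P_{s,t}h$. The bound $\Delta u\le n+n/\sigma$ at time $\sigma$ gives $\int P_{s,t}(h^2)\,d\mu_t\le C\int h^2d\mu_s$. Integrate over $y\in B(x,\bar t^{\,1/2})$, average in $s$, and use (\ref{mono}). The last assertion follows from Perelman's noncollapsing, since $E_0(\o_t)$ converges.
\end{proof}

For a smooth positive probability density $\rho$ with respect to $\mu$, put
\[
\Ent(\rho)=\int\rho\log\rho\,d\mu,\qquad I(\rho)=\int|\n\log\rho|^2\rho\,d\mu .
\]

\begin{lem}\label{sob}
There are $\eta_0,\kappa>0$, depending only on $n$, with the following property. Suppose $t>0$ and $b(s)\le\eta_0\,\bar t^{\,1/2}/\bar s$ for all $s\ge t$. Then at time $t$
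\begin{equation}\label{LS}
\Ent(\rho)\le n\log(1+I(\rho))+C\quad\text{for all }\rho,
\end{equation}
and $\mu(B(x,r))\ge\kappa r^{2n}$ for all $x$ and $r\le1$.
\end{lem}
\begin{proof}
We adapt the method of Bakry and \'Emery \cite{BE}. Pull back the flow by the diffeomorphisms generated by $-\n u$. Then $\mu$ is fixed and $\p_sg=g-2Rc-2\n^2u$. Solve $\p_s\rho=\Delta\rho$ for $s\ge t$, and put $f=\log\rho$ and $Q=\int|\n^2f|^2\rho\,d\mu$. Bochner's formula gives
\[
\Ent'=-I,\qquad I'=-2Q-I+2\int\n^2u(\n f,\n f)\rho\,d\mu .
\]
Integrating by parts, we find $I=-\int(\Delta f)\rho\,d\mu\le\sqrt{2nQ}$ and
\[
\int|\n f|^4\rho\,d\mu=-\int\big(|\n f|^2\Delta f+2\n^2f(\n f,\n f)\big)\rho\,d\mu .
\]
By Cauchy-Schwarz, the last identity gives $\int|\n f|^4\rho\,d\mu\le CQ$. Therefore
\[
\int\n^2u(\n f,\n f)\rho\,d\mu=-\int\big\langle\n u,\ \n^2f(\n f)+(\Delta f+|\n f|^2)\n f\big\rangle\rho\,d\mu\le Cb\sqrt{IQ}.
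\]
It follows that $I'\le-(1-\theta)I^2/n-I+C\theta^{-1}b^2I$ for every $\theta\in(0,1]$. The choices $\theta=1/2$ and $\theta=\min(1,b/\sqrt I)$ give
\begin{align}
I'&\le-I^2/(2n)-I+Cb^2I,\label{I1}\\
I'&\le-I^2/n-I+C(b\sqrt I+b^2)I.\label{I2}
\end{align}
The hypothesis implies $\int_t^{t+1}\big(b^2+b\,(s-t)^{-1/2}\big)ds\le C$. So (\ref{I1}) gives $I(s)\le C/(s-t)$ on $(t,t+1]$. By (\ref{I2}),
\[
(\log(1+I))'\le-I/n+C(b\sqrt I+b^2),
\]
and hence $\int_t^{t+1}I\,ds\le n\log(1+I(t))+C$.

For $s\ge t+1$ and $\eta_0$ small, (\ref{I1}) gives $I'\le-I/2$, so $\int_{t+1}^\infty I\,ds\le C$. By (\ref{poinc}),
\[
\Ent(\rho)\le\int(\rho-1)^2d\mu\le e^{{\rm osc}\,u}(\max\rho)\,I .
\]
The right side tends to zero as $s\to\infty$, because $\max\rho$ does not increase. Thus $\Ent(\rho_t)=\int_t^\infty I\,ds$, which proves (\ref{LS}).

For the volume bound, let $r'$ be the largest of the radii $2^{-k}r$, $k\ge0$, for which $\mu(B(x,r'))\le3^{2n}\mu(B(x,r'/2))$. The volume ratio at radius $r'$ is at most the one at radius $r$. By approximation, we may apply (\ref{LS}) to the normalized square of a cutoff function for $B(x,r'/2)\subset B(x,r')$. For this density $I\le C/r'^2$ and $\Ent\ge-\log\mu(B(x,r'))$. The bound follows.
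\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
If $\cE=0$, then $u=0$ and Lemma \ref{sob} applies directly. Otherwise let $\beta(t)=\cE^{1/2}\,\bar t^{\,-(n+1)/2}$. By Lemma \ref{grad}, there is $C_1(n)$ such that $b(t)\le C_1\beta(t)$ at every time at which the conclusion of Lemma \ref{sob} holds. Put $t_*=(2C_1/\eta_0)^{2/n}\cE^{1/n}$. We may assume $t_*\le1$.

Suppose that $t\ge t_*$ and $b\le2C_1\beta$ on $[t,\infty)$. Then for $s\ge t$,
\[
b(s)\le2C_1(\cE\,\bar t^{\,-n})^{1/2}\,\bar t^{\,1/2}/\bar s\le\eta_0\,\bar t^{\,1/2}/\bar s .
\]
So Lemma \ref{sob} applies, and $b(t)\le C_1\beta(t)$. The assumption holds for large $t$, since $b\to0$. By continuity it holds for all $t\ge t_*$. This proves everything except the scalar curvature bound.

For that we use Bando's argument \cite{Bando}. Let $\bar t\ge2t_*$ and $s_0=t-\bar t/2$. Put $B=C_1\beta(s_0)$, $k=B\,\bar t^{\,-1/2}$ and $\tau=s-s_0$. After enlarging the constant in the theorem, we have $k\tau\le1/2$ on $[s_0,t]$. By (\ref{evol}), the functions $Y_\pm=e^{-\tau}(|\n u|^2\pm k\tau\Delta u)$ satisfy
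\[
\Box Y_\pm\le e^{-\tau}\big(-(\Delta u)^2/(2n)+k|\Delta u|\big)\le nk^2/2 .
\]
Hence $Y_\pm(t)\le CB^2$, and $|\Delta u(t)|\le CB\,\bar t^{\,-1/2}$.
\end{proof}

\subsection{The pointwise norm of the traceless Ricci tensor}

The first bound below is of the same type as an estimate of B.~Wang \cite{BW}.

\begin{lem}\label{slow}
If $\cE\le\epsilon(n)$, then $|\n^2u|\le C\sqrt{\cE K}$ for $t\ge1$, and $K^{-1/2}$ is $C\sqrt\cE$-Lipschitz on $[1,\infty)$.
\end{lem}
\begin{proof}
By Theorem \ref{small}, $b\le C\sqrt\cE$ on $[1/2,\infty)$. Call a time $t$ \emph{good} if $K\le2K(t)$ on $[t-1/(16K(t)),t]$. Start at $t=1$. Whenever the current time is not good, move to a time in this interval at which $K$ is more than twice as large. Since $K\ge1/2$, the total displacement is at most $1/4$. Since $K$ is bounded on $[0,1]$, the process stops, at a good time $t_1\in[3/4,1]$.

Put $K_1=K(t_1)$, $r^2=1/(16K_1)$ and $t_2=t_1+2r^2$. As long as $K\le2K_1$ after time $t_1$, Lemma \ref{std}(i) gives
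\[
|\n^2u|\le C\sqrt{\cE K_1},\qquad |K'|\le C\sqrt\cE\,K_1^{3/2}.
\]
It follows that $|K-K_1|\le C\sqrt{\cE K_1}\le K_1/4$ on $[t_1,t_2]$. So the asserted bounds hold on this interval, and $t_2$ is again good. Repeating the argument, we get good times $t_j$. They tend to infinity because $K$ is bounded on bounded intervals.
\end{proof}

\subsection{Flowing an approximate geodesic}\label{path}

We begin the proof of Theorem \ref{compare}. We may assume $\eta>0$. Since $\Lambda\ge1/2$, both $\eta$ and $\eta\Lambda$ are as small as we wish.

Choose potentials $\vp^0,\vp^1$ for $\o_0,\o_0'$ with $L=0$. Then $-\eta\le W(\vp^j)\le0$. For a path in $\cP$ with parameter $s$, write
\[
v=\p_s\vp,\qquad \gamma=\p_s^2\vp-|\n v|^2,\qquad A=(v_{\bar i\bar j}).
\]
By \cite{Chen00}, there is a smooth path in $\cP$ from $\vp^0$ to $\vp^1$, with $s\in[0,1]$, such that $\gamma\mu=\eta\,\Omega$ for a fixed smooth probability volume form $\Omega$. Along it, $\p_s^2W=\int\gamma\,d\mu=\eta$. Also $L$ is convex (cf.\ \cite{Bern}), since by (\ref{poinc})
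\[
\p_s^2L=\int(\gamma+|\n v|^2)\,d\nu-\int v^2d\nu+\Big(\int v\,d\nu\Big)^2\ge0 .
\]
Together with $D\ge0$, this gives $-2\eta\le W\le L\le0$ on the path.

Now run the flow (\ref{flow}) from every point of the path. This gives a smooth family $\vp(s,t)$. By (\ref{mono}), $-2\eta e^t\le W\le L\le0$ at time $t$. Hence
\begin{equation}\label{f}
f(s):=W(\vp(s,4))\quad\text{satisfies}\quad-2e^4\eta\le f\le0 .
\end{equation}
By (\ref{mono}) again,
\[
E_0(\vp(s,1))\le\int_0^1(D+H)\,dt\le2D(\vp(s,0))\le4\eta .
\]
So Theorem \ref{small} and Lemma \ref{slow} apply to all these flows for $t\ge2$, with $\cE\le4\eta$. In particular, $|\Delta u|\le1$ for $t\ge2$.

Differentiating (\ref{flow}) in $s$ gives $\Box v=v$ and $\Box\,\p_s^2\vp=\p_s^2\vp-|v_{i\bar j}|^2$. Since $\Box|\n v|^2=|\n v|^2-|A|^2-|v_{i\bar j}|^2$, we obtain Berman's equation \cite{Berman}
\begin{equation}\label{berman}
\Box\gamma=\gamma+|A|^2 .
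\end{equation}
Thus $\gamma>0$ for all $t$. For $t\ge2$ we get $\frac d{dt}\int\gamma\,d\mu\ge\int|A|^2d\mu$. As $f''=\int\gamma\,d\mu$ at time $4$, the function $f$ is convex, and
\begin{equation}\label{control}
\int\gamma(t)\,d\mu_t+\int_t^4\!\!\int|A|^2d\mu\,dt'\le f''(s)\qquad(2\le t\le4).
\end{equation}
From now on the scale is $r=(8\Lambda)^{-1/2}\le1/2$.

\begin{prop}\label{var}
Suppose that the metric at $(s,4)$ has $K\le2\Lambda$. Then at $(s,4)$ we have $|\n Rm|\le Cr^{-3}$ and
\[
\|A\|_{(2)}^2\le Cf''(s),\qquad \|\n^2\gamma\|_{(2)}\le Cr^{-n}f''(s).
\]
\end{prop}
\begin{proof}
By Lemma \ref{slow}, $K\le3\Lambda\le r^{-2}$ and $|\n^2u|\le1$ on $[2,4]$. So Lemma \ref{std} applies, and it gives the bound on $\n Rm$.

\emph{The estimate of $A$.} We work in a unitary frame. The variation of the connection, and the commutation formula $\n_kv_{\bar k\bar j}=(\Delta v)_{\bar j}+R_{k\bar j}v_{\bar k}$, give
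\[
\p_tA_{\bar i\bar j}=(\Delta v+v)_{\bar i\bar j}+(\n_{\bar i}R_{k\bar j})v_{\bar k}
=\n_{\bar i}\n_kA_{\bar k\bar j}+u_{k\bar j}A_{\bar i\bar k}.
\]
After integration by parts, the first term on the right contributes $-2\int|\n_kA_{\bar k\bar j}|^2d\mu$ to $\frac d{dt}\|A\|_{(0)}^2$. Hence $\frac d{dt}\|A\|_{(0)}^2\le C\|A\|_{(0)}^2$. With (\ref{control}), this gives $\|A\|_{(0)}^2\le Cf''$ on $[3,4]$.

Since $\n_{\bar i}A_{\bar k\bar j}$ is totally symmetric, commuting derivatives turns the same equation into $\Box A=Rm*A+A$. By Lemma \ref{std}(ii), $\|A\|_{(k)}^2\le Cf''$ on $[13/4,4]$. On this interval, Lemma \ref{std}(iii) shows that $Z=|A|^2$ satisfies
\begin{equation}\label{Z}
\|Z\|_{L^1}\le Cf'',\qquad \|Z\|_{(4)}\le Cr^{-n}f''.
\end{equation}

\emph{The estimate of $\gamma$.} Jensen's inequality gives $\Ent(w^2/\|w\|_{L^2}^2)\ge2\log(\|w\|_{L^2}/\|w\|_{L^1})$. So (\ref{LS}) implies Nash's inequality
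\[
\|w\|_{L^2}^{2+2/n}\le C\big(\|w\|_{L^2}^2+\|\n w\|_{L^2}^2\big)\|w\|_{L^1}^{2/n}.
\]
Since $|\Delta u|\le1$, Nash's argument gives $\|P_{t-\tau,t}h\|_{L^2}\le C\tau^{-n/2}\|h\|_{L^1}$ on subintervals of $[2,4]$. If $\Box w=0$, then $\Box(w^2+2(t-t_0)|\n w|^2)\le0$ for $t\ge t_0$. Combining these two facts,
\[
\|\n P_{t-\tau,t}h\|_{L^2}\le C\tau^{-1/2}\min\big(\|h\|_{L^2},\ \tau^{-n/2}\|h\|_{L^1}\big).
\]
Apply Duhamel's formula to (\ref{berman}), starting at time $13/4$. By (\ref{control}) and (\ref{Z}), for $t\in[15/4,4]$,
\[
\|\n\gamma\|_{L^2}\le Cf''\Big(1+\int_0^1\tau^{-1/2}\min(r^{-n},\tau^{-n/2})\,d\tau\Big)\le Cr^{1-n}f''.
\]
Here we used $n\ge2$. Finally, $\Box\,d\gamma=Rm*d\gamma+d\gamma+dZ$. So Lemma \ref{std}(ii) and (\ref{Z}) give $\|d\gamma\|_{(3)}\le Cr^{1-n}f''$ at time $4$.
\end{proof}

\subsection{The variation of a curvature integral}

We now fix $t=4$, and primes denote derivatives in $s$. Put
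\[
q=\Lambda^{-2}|Rm|^2,\qquad G(s)=\int_M(q-1)_+^3\,d\mu .
\]
The function $G$ is $C^2$, and $G(0)=0$.

\begin{lem}\label{G}
At any $s$ where $K\le2\Lambda$ and $G\le r^{2n}$, we have
\[
|G'|^2\le CGf'',\qquad |G''|\le Cf''.
\]
\end{lem}
\begin{proof}
Following Donaldson \cite{Don}, we fix the symplectic form and vary the complex structure. Pull back the path by the diffeomorphisms generated by $-\n v$. Then $\o$ and $\mu$ are fixed, $J=J_s$ varies, and $g=2\o(\cdot,J\cdot)$ depends linearly on $J$. In this gauge $v'=\gamma$.

The field $\xi=-J\n v$ is a fixed multiple of the Hamiltonian field of $v$. Hence $\xi'=-J\n\gamma$. Let $B=\cL_\xi J$. Up to parallel bundle maps, $B$ is the tensor $A$, and $\cL_{\xi'}J$ is a component of $\n^2\gamma$. Since $J$ is integrable, $J'=-\cL_{J\xi}J=-JB$. Differentiating once more, and using $\cL_\xi J'=-B^2-J\cL_\xi B$, we get
\begin{equation}\label{J2}
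J''=-J'B-J\cL_{\xi'}J-J\cL_\xi J'=2JB^2-J\cL_{\xi'}J-\cL_\xi B .
\end{equation}

The term $\cL_\xi B$ involves the undifferentiated field $\xi$, on which we have no bound. We remove it by invariance. Regard $G$ as a functional of the Riemannian metric, with $\mu$ fixed. For fixed $s$ it is constant along the path $\sigma\mapsto\exp(\sigma\xi)^*g$. The first two derivatives of this path at $\sigma=0$ are $h_1=2\o(\cdot,B\cdot)$ and $h_2=2\o(\cdot,(\cL_\xi B)\cdot)$. Therefore $d^2G(h_1,h_1)+dG(h_2)=0$. Adding this to the chain rule for $G''$ gives
\[
G''=d^2G(g',g')+d^2G(h_1,h_1)+dG(g''+h_2).
\]
By (\ref{J2}),
\[
|g'|_{(2)}+|h_1|_{(2)}\le C|A|_{(2)},\qquad |g''+h_2|_{(2)}\le C|A|_{(2)}^2+C|\n^2\gamma|_{(2)} .
\]

Since $q\le4$, the variation formulas for curvature give $|dq(h)|\le C|h|_{(2)}$ and $|d^2q(h,h)|\le C|h|^2_{(2)}$ for every symmetric tensor $h$. Also $(q-1)_+^4\le3(q-1)_+^3$. Hence
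\[
|dG(h)|\le C\min\Big(\int|h|_{(2)}d\mu,\ \sqrt G\,\|h\|_{(2)}\Big),\qquad |d^2G(h,h)|\le C\|h\|_{(2)}^2 .
\]
Proposition \ref{var} now gives $|G'|\le C\sqrt{Gf''}$ and $|G''|\le C(1+r^{-n}\sqrt G)f''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $[0,\ell]\subset[0,1]$ be the largest interval on which $K\le2\Lambda$ and $G\le r^{2n}$. Then $\ell>0$. By convexity and (\ref{f}), we have $\int_0^\ell|f'|\,ds\le C\eta$, and $|f'|\le C\eta/\ell$ on $[\ell/3,2\ell/3]$. So some $s_0$ in this middle third has $f''(s_0)\le C\eta/\ell^2$.

Let $G_*=\max_{[0,\ell]}G$. By Lemma \ref{G},
\[
|G'(s)|\le|G'(s_0)|+C|f'(s)-f'(s_0)|\le C\ell^{-1}\sqrt{\eta G_*}+C|f'(s)|+C\eta/\ell .
\]
Integrating from $G(0)=0$ gives $G_*\le C\sqrt{\eta G_*}+C\eta$. Hence $G_*\le C\eta$, whatever the length of the path.

Suppose that $K=(1+\delta)\Lambda$ at some $s\le\ell$, with $0<\delta\le1$. Since $|\n q|\le C/r$, we have $q\ge1+\delta$ on a ball of radius $\delta r/C$. By Theorem \ref{small}, $G(s)\ge\delta^{2n+3}r^{2n}/C$. Thus $\delta^{2n+3}\le C\eta\Lambda^n$.

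If $\eta\Lambda^n$ is small, both inequalities defining $\ell$ are therefore strict at $s=\ell$. So $\ell=1$, and the bound on $\delta$ at $s=1$ is the assertion.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Write $\cE=\cE(\o_0)$. By the doubling time estimate, there is $r>0$ with $r^2=c(n)\delta/\Lambda\le1/(2\Lambda)$ such that $K\le(1+\delta/4)\Lambda$ on $[0,2r^2]$. If $\epsilon(n,\delta)$ is small, Theorem \ref{small} applies for $t\ge r^2$. For $t\ge2r^2$, as long as $K\le2\Lambda$, Lemma \ref{std}(i) then gives
\[
|K'|\le Cr^{-3}\cE^{1/2}\,\bar t^{\,-(n+1)/2}.
\]
Since $n\ge2$, the integral of the right side over $[2r^2,4]$ is at most
\[
Cr^{-2-n}\cE^{1/2}\le C(n,\delta)(\cE\Lambda^n)^{1/2}\Lambda .
\]
So $K\le(1+\delta/2)\Lambda$ on $[0,4]$.

For $t\ge4$, apply Theorem \ref{compare} to $\o_0$ and $\o_0'=\o_{t-4}$, with $(1+\delta/2)\Lambda$ in place of $\Lambda$. Both metrics have energy at most $\cE$. This gives $K(t)\le(1+\delta)\Lambda$ and proves (a).

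By (a), Theorem \ref{small} and Lemma \ref{std}, the K\"ahler structures subconverge smoothly, up to diffeomorphisms. Since $b\to0$, the limit is K\"ahler Einstein. Theorem 1.1 of \cite{SW} states that a flow in the anticanonical class which starts near a K\"ahler Einstein structure converges, up to diffeomorphisms, to a K\"ahler Einstein structure. This proves (b).

In case (c), the kernel of $\bar\p^*\bar\p$ on $(1,0)$ vector fields has the same dimension on $M$ and on $M_\infty$. So its lowest positive eigenvalue stays bounded away from zero along the flow. By \cite[Theorem 2]{PSSW}, this and the lower bound of $E_0$ imply exponential convergence to a K\"ahler Einstein metric on $M$.

Pre-stability excludes a jump in the dimension of the automorphism group, by definition. If (\ref{chern}) holds, it holds on $M_\infty$ as well. By the equality case of the Miyaoka-Yau inequality, $M_\infty$ has constant holomorphic sectional curvature, so $M_\infty\cong\CP^n$. Since $\CP^n$ is locally rigid, $M\cong M_\infty$. \qed

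\section{The proof of Theorems \ref{Lp} and \ref{sharp}}

\subsection{Integral curvature bounds}

In this subsection constants may depend on $p$, and $\cE=\cE(\o_0)$. The hypothesis of Theorem \ref{Lp} forces $\Lambda\ge c(n,p)$. The main point is that small energy prevents the \emph{initial} metric from collapsing.

Put $m(x,a)=a^{-2n}\mu_0(B_0(x,a))$. The volume comparison theorem of Petersen and Wei \cite{PW} gives $C_2\ge1$ such that
\begin{equation}\label{PW}
m(x,a')\le C_2\big(m(x,a)+(a'^2\Lambda)^{p-n}\big)\qquad(0<a\le a').
\end{equation}

\begin{lem}\label{initial}
There are $\kappa_1,\theta>0$ such that, for $\ell=(\theta/\Lambda)^{1/2}$ and $\epsilon$ small, $m(x,a)\ge\kappa_1/(2C_2)$ for all $x$ and all $a\le\ell$.
\end{lem}
\begin{proof}
We first choose $\kappa_1$ small. We then choose $\theta$ so that $(4\theta)^{p-n}\le\kappa_1/(2C_2)$ and $\ell\le1$. We choose $\epsilon$ last, so that $\cE\ell^{-2n}$ is as small as needed. By (\ref{PW}), it suffices to show that $m(x,\ell)>\kappa_1$ for all $x$.

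Let $\Box w=0$, with $0\le w\le1$ and $|\n w|\le2/\ell$ initially. These bounds are preserved. The integrals $m_k=\int w^kd\mu$ satisfy
\[
\dot m_k=-k(k-1)\int w^{k-2}|\n w|^2d\mu-k\int w^{k-1}\langle\n w,\n u\rangle\,d\mu .
\]
So $\dot m_2\le\int|\n u|^2d\mu$ and $\dot m_4\ge-64\ell^{-2}m_2-\int|\n u|^2d\mu$. By (\ref{mono}),
\begin{equation}\label{m24}
m_2(t)\le m_2(0)+\cE,\qquad m_4(t)\ge m_4(0)-64t\ell^{-2}(m_2(0)+\cE)-\cE .
\end{equation}
If $C\cE^{1/n}\le t\le1$, then Theorem \ref{small} and the gradient bound give
\begin{equation}\label{lower}
m_2(t)\ge C^{-1}(\max w(t))^{2n+2}\ell^{2n}.
\end{equation}

\emph{Some point has $m(z,\ell)>\kappa_1$.} By Bamler's concentration estimate \cite[Section 3]{Bamler}, for any $y$ and $t\le1$ there is a point $z$ with $P_{0,t}(d_0(z,\cdot)^2)(y)\le C_3t$. Here $C_3=C_3(n)\ge1$. Take $t=\ell^2/(8C_3)$, and let $w(0)$ be a cutoff function for $B_0(z,\ell/2)\subset B_0(z,\ell)$. Then $w(y,t)\ge1/2$. By (\ref{m24}) and (\ref{lower}), $\mu_0(B_0(z,\ell))+\cE\ge\ell^{2n}/C$. The claim follows.

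\emph{No point has $m(x,\ell)=\kappa_1$.} At such a point, (\ref{PW}) gives $\mu_0(B_0(x,2\ell))\le N\kappa_1\ell^{2n}$ with $N=2^{2n+1}C_2$. Let $w(0)$ be a cutoff function for $B_0(x,\ell)\subset B_0(x,2\ell)$, and take $t=\ell^2/(512N)$. By (\ref{m24}),
\[
m_2(t)\le2N\kappa_1\ell^{2n},\qquad m_4(t)\ge\kappa_1\ell^{2n}/2 .
\]
So $\max w(t)^2\ge1/(4N)$. Then (\ref{lower}) bounds $\kappa_1$ from below in terms of $n$ and $N$, contrary to its choice.

Since $m(\cdot,\ell)$ is continuous and $M$ is connected, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
We have $V\ge(2\pi)^n$, and letting $a\to0$ in Lemma \ref{initial} gives $V\le C$. So $\mu$ is comparable to the Riemannian volume. The rescaled metric $\ell^{-2}g_0$ thus has volume growth ${\rm vol}\,B(x,a)\ge a^{2n}/C$ for $a\le1$, and $\int|Rm|^pd{\rm vol}\le C$. As $p$ exceeds half the real dimension, these two bounds give a lower bound on the harmonic radius \cite[Section 5]{Pet}. They therefore give a uniform Sobolev inequality.

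We can now apply D.~Yang's smoothing argument \cite{Yang} in the rescaled units. As long as the metric stays within a factor $2$ of its initial value, the Sobolev inequality persists. From $\Box|Rm|\le C|Rm|^2$ it then follows that $Y=\int|Rm|^pd{\rm vol}$ satisfies $Y'\le C(Y+Y^{1+1/(p-n)})$. While $Y$ is bounded, Moser iteration gives $|Rm|\le Ct^{-n/p}$. This bound is integrable in $t$, so all these estimates hold for a uniform time.

In the original units, $K(t)\le C\Lambda(\Lambda t)^{-n/p}$ for $0<t\le t_1=c/\Lambda$. Since $\cE(\o_{t_1})\le\cE$, Theorem \ref{main} applies from time $t_1$ on.
\end{proof}

\subsection{Optimality of the threshold}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use Calabi's $U(n)$-invariant metrics \cite{Calabi} on ${\mathbb C}^n\subset\CP^n$. Let $\vp=\vp(\sigma)$ with $\sigma=\log|z|^2$. Put $x=\vp'\in(0,n+1)$ and $\vp''=\Theta(x)$. Then $\det(g_{i\bar j})=x^{n-1}\Theta e^{-n\sigma}$, and $\mu\{x\le a\}=(a/(n+1))^n$. In a unitary frame, the curvature components are fixed multiples of $\Theta''$, $(\Theta/x)'$ and $(x-\Theta)/x^2$. The Fubini-Study potential $\vp_0$ corresponds to $\Theta_0=x(1-x/(n+1))$. It minimizes $E_0$ by \cite{BM}, so $D(\vp_0)=0$.

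Fix a cutoff function $0\le\zeta\le1$, equal to $1$ on $[1,2]$ and supported in $[1/2,3]$. For small $\theta,\tau>0$, set
\[
\Theta=\chi\,\Theta_0,\qquad \chi(x)=1-(1-\theta)\zeta(x/\tau).
\]
This defines a smooth metric on $\CP^n$. We fix the constants of integration so that $\vp=\vp_0$ where $x\ge3\tau$. The curvature is that of the Fubini-Study metric outside $U=\{x\le3\tau\}$. It is everywhere at most $\Lambda:=C_4(n)/\tau$, \emph{independently of $\theta$}. This gives the pointwise and $L^p$ curvature bounds.

\emph{The energy.} We compute
\[
\frac{du}{dx}=\frac{\chi'}{\chi}+\frac{(x-n)(\chi^{-1}-1)}{\Theta_0}.
\]
This is supported in $[\tau/2,3\tau]$ and bounded by $C_\theta/\tau$. So $u$ equals a constant $u_\infty$ outside $U$, and $|u-u_\infty|\le C_\theta$. Hence
\[
H=\int(u-u_\infty)\,d\mu+\log\int e^{u_\infty-u}d\mu\le C_\theta\tau^n,\qquad
\int|\n u|^2d\mu=\int\Theta u_x^2\,d\mu\le C_\theta\tau^{n-1}.
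\]
On $U$, the oscillation of $\vp$ is $\int_0^{3\tau}x\,dx/\Theta\le C_\theta\tau$, and the same bound holds for $\vp_0$. Since $L$ and $W$ are concave along affine paths,
\[
D(\vp)\le\int(\vp-\vp_0)(d\nu_{\vp_0}-d\mu_\vp)\le C_\theta\tau^{n+1}.
\]
This proves both energy bounds, with $A$ depending only on $n$ and $\theta$.

\emph{The growth of curvature.} Let $\sigma_1<\sigma_2$ correspond to $x=\tau$ and $x=2\tau$ at time $0$. Then $\ell:=\sigma_2-\sigma_1\ge(\log2)/\theta$. The flow preserves the symmetry and $\vp$ is increasing in $\sigma$. So
\[
y(t)=\vp(\sigma_2,t)-\vp(\sigma_1,t)>0,\qquad y(0)\le2\tau\ell .
\]
By (\ref{flow}), $\dot y-y$ is the difference between the values of $\log\det(g_{i\bar j})$ at $\sigma_2$ and at $\sigma_1$. At $t=0$ it is at most $n\log2-n\ell$. Its time derivative is a difference of two values of $R$, and so is at most $4nK(t)$.

Suppose that $K\le N\Lambda$ on $[0,3\tau]$. If $\theta=\theta(n,N)$ is small, then on this interval
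\[
\dot y-y\le n\log2-n\ell+12nNC_4\le-\ell .
\]
Hence $e^{-3\tau}y(3\tau)\le2\tau\ell-(1-e^{-3\tau})\ell$, which is negative for small $\tau$. This is a contradiction. So $K(t)>N\Lambda$ for some $t\le3\tau$. By the doubling time estimate, $t\ge c(n)/\Lambda$.
\end{proof}

\section{Future problems}

\begin{enumerate}
\item Is $\Lambda^{-n}$ also the optimal threshold when smallness is measured by $E_1$? Theorem \ref{sharp} only rules out thresholds of larger order than $\Lambda^{1-n}$. Smoothings of singular K\"ahler Einstein varieties with continuous symmetry seem the natural place to look for better examples.
\item If a flow has unbounded curvature, Theorem \ref{main} gives $K(\o_t)\ge c(n)\,\cE(\o_t)^{-1/n}$ at every time. For which singularities of the limit is this the true rate?
\item Does Theorem \ref{compare} have an analogue for K\"ahler Ricci solitons, with a weighted K-energy in place of $E_0$?
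\end{enumerate}

\end{document}
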